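\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Zp}{\mathbb{Z}_{\geq 0}}
\newcommand{\VM}{V^{\delta,\mu}}
\newcommand{\IM}{I^{\delta,\mu}}
\newenvironment{pf}{\noindent{\bf Proof:}}{\ $\blacksquare$\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}

\begin{document}

\begin{center}
{\large\bf Irreducible highest weight modules and Kac determinants of
centrally extended conformal Galilei algebras: an elementary proof}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the results of Aizawa, Isaac and Kimura on the
centrally extended conformal Galilei algebras in one space dimension. At
nonzero central charge, a Verma module has a basis whose members are told
apart by the dilatation and the number operators of the Heisenberg
subalgebra. Every submodule is therefore spanned by part of this basis, and
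the Shapovalov form is diagonal in it. The classification of irreducible
highest weight modules and the Kac determinant, including its constant
factor, are then read off. No oscillator representation or tensor product
theorem is needed.
\end{abstract}

\section{Introduction}

The conformal Galilei algebras are nonrelativistic counterparts of the
conformal algebra, labelled by a spin $\ell$ \cite{NOR}. The smallest one,
with $\ell=\frac12$, is the symmetry algebra of the free Schr\"odinger
equation \cite{Hagen,Nie}. In one space dimension they admit a central
extension when $2\ell$ is odd \cite{MT}, and these extended algebras are our
subject.

For $\ell=\frac12$, Dobrev, Doebner and Mrugalla \cite{DDM} found the
irreducible lowest weight modules and conjectured a formula for the Kac
determinant. Aizawa, Isaac and Kimura \cite{AIK} obtained the classification
and the determinant for every odd $2\ell$. They solve recurrences for the
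coefficients of a general singular vector, repeat the analysis in the
quotient module, and determine the dependence of the determinant on each of
its two variables by a separate degree count.

The simplest proof of the classification that we know of is due to L\"u,
Mazorchuk and Zhao \cite{LMZ}. They express the three $sl(2)$ generators as
quadratic elements of a Weyl algebra and verify the defining relations for
these elements. A result on induced modules then identifies the Verma module
with the tensor product of a Fock module and an $sl(2)$ Verma module, and a
theorem on simplicity of tensor products gives its irreducible quotient. The
determinant is not treated there.

The proof below dispenses with all three of these steps, and with the
recurrences and degree counts of \cite{AIK}. It rests on the commutators of a
single operator $S$, and on the fact that a certain commuting family of
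operators has one-dimensional joint eigenspaces. This one fact yields both
the submodules and the diagonal form of the Gram matrix. Only linear algebra
and the Poincar\'e--Birkhoff--Witt (PBW) theorem are assumed.

Several ingredients are borrowed. The operator $S$ and the content of
Lemma~\ref{lem:ladder} come from Theorem~1 of \cite{AIK} and its proof; we
prove the lemma afresh. For $\ell=\frac12$, our basis and its norms were found,
in lowest weight conventions, by Feinsilver, Kocik and Schott \cite{FKS}, who
used the group law and coherent states. For general $\ell$ the basis is the
one suggested by the decomposition in \cite{LMZ}. Letting annihilation
operators act as derivatives is the usual Fock space argument \cite{KR}. The
contribution of this note is the short route from these ingredients to both
theorems.

The paper is arranged as follows. Notation is set up in \S\ref{sec:alg}. In
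\S\ref{sec:irr} we construct the basis and find all singular vectors and
irreducible highest weight modules. The Kac determinant is evaluated in
\S\ref{sec:kac}.

\section{The algebras and their conventions}
\label{sec:alg}

We work over $\mathbb{C}$. Fix an integer $n\geq1$ and put $\ell=n-\frac12$.
The Lie algebra $\g_\ell$ has basis $C,D,H,M,P_0,\ldots,P_{2\ell}$, with $M$
central. In the normalisation of \cite{AIK}, its brackets are
\[
\begin{array}{lll}
[D,H]=2H, & [D,C]=-2C, & [C,H]=D,\\[4pt]
{}[H,P_i]=-iP_{i-1}, & [D,P_i]=2(\ell-i)P_i, & [C,P_i]=(2\ell-i)P_{i+1},
\end{array}
\]
\[
[P_i,P_j]=\delta_{i+j,2\ell}\,(-1)^{i+n}\,i!\,j!\,M .
\]
We rename the $P_i$ as annihilation and creation operators. For
$0\leq j\leq n-1$ let
\[
a_j=P_{n-1-j},\qquad b_j=P_{n+j},\qquad
c_j=(-1)^{j+1}(n-1-j)!\,(n+j)!\neq0 .
\]
The $a_j$ commute with one another, as do the $b_j$, and each $[b_j,C]$ lies
in the span of $b_0,\ldots,b_{n-1}$. We also have
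\begin{equation}\label{eq:rel}
\begin{gathered}
{}[a_i,b_j]=\delta_{ij}c_jM,\qquad [D,b_j]=-(2j+1)b_j,\qquad [H,b_0]=-na_0,\\
[a_0,C]=-nb_0,\qquad [a_j,C]=-(n+j)a_{j-1}\quad(j\geq1).
\end{gathered}
\end{equation}
The triangular decomposition of $\g_\ell$ consists of the subalgebras
\[
\g^+=\langle H,a_0,\ldots,a_{n-1}\rangle,\qquad
\g^0=\langle D,M\rangle,\qquad
\g^-=\langle C,b_0,\ldots,b_{n-1}\rangle .
\]
For $k=(k_0,\ldots,k_{n-1})\in\Zp^n$ we write $a^k=\prod_ja_j^{k_j}$,
$b^k=\prod_jb_j^{k_j}$ and $|k|=\sum_jk_j$. The unit vectors of $\Zp^n$ are
denoted by $\epsilon_0,\ldots,\epsilon_{n-1}$.

\section{Singular vectors and irreducible modules}
\label{sec:irr}

Throughout this section the central charge $\mu$ is nonzero. There are three
steps.
\begin{enumerate}
\item Replace the PBW basis by a basis of joint eigenvectors of $D$ and the
number operators $b_ja_j$.
\item Read off the singular vectors.
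\item Read off the submodules, and with them the irreducible quotient.
\end{enumerate}

\subsection{Two bases of the Verma module}

For $\delta,\mu\in\mathbb{C}$, the Verma module $\VM$ is the universal module
generated by a vector $v$ with $Dv=\delta v$, $Mv=\mu v$ and $\g^+v=0$. It is
the direct sum of the spaces $\VM_m$, $m\geq0$, where $D$ acts on $\VM_m$ as
$\delta-m$. We call $m$ the \emph{level}. The PBW basis of $\VM_m$ consists of
the vectors $C^hb^kv$ with $(h,k)$ in
\[
\Lambda_m=\Big\{(h,k)\in\Zp\times\Zp^n\ \Big|\
2h+\sum_j(2j+1)k_j=m\Big\}.
\]
Define
\[
S=C+\frac{n}{2c_0\mu}\,b_0^2,\qquad u_h=S^hv\in\VM_{2h},\qquad
\lambda=\delta+\frac{n^2}{2}.
\]
The coefficient in $S$ is chosen so that $S$ commutes with $a_0$ on $\VM$.

\begin{lemma}\label{lem:ladder}
We have $a_ju_h=0$ for all $j$ and $h$, and
\begin{equation}\label{eq:H}
Hu_h=h(h-1-\lambda)\,u_{h-1}\qquad(h\geq1).
\end{equation}
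\end{lemma}

\begin{pf}
By (\ref{eq:rel}), as operators on $\VM$,
\[
[a_0,S]=-nb_0+nb_0=0,\qquad [a_j,S]=-(n+j)a_{j-1}\quad(j\geq1).
\]
So $S$ preserves the common kernel of the $a_j$. This kernel contains $v$, and
hence every $u_h$. Next,
\[
[H,S]=-D-\frac{n^2}{2c_0\mu}(a_0b_0+b_0a_0)
     =-D-\frac{n^2}{2}-\frac{n^2}{c_0\mu}\,b_0a_0 ,
\]
which gives $[H,S]u_i=(2i-\lambda)u_i$. Since $Hv=0$,
\[
Hu_h=\sum_{i=0}^{h-1}S^{h-1-i}[H,S]u_i
    =\sum_{i=0}^{h-1}(2i-\lambda)\,u_{h-1}=h(h-1-\lambda)\,u_{h-1}.
\]
\end{pf}

\begin{lemma}\label{lem:basis}
Put $w_{h,k}=b^ku_h$.
\begin{enumerate}
\item[{\rm(i)}] The $w_{h,k}$ with $(h,k)\in\Lambda_m$ form a basis of
$\VM_m$, related to the PBW basis by a matrix of determinant $1$.
\item[{\rm(ii)}] Each $w_{h,k}$ is a joint eigenvector of
$D,b_0a_0,\ldots,b_{n-1}a_{n-1}$, and its eigenvalues determine $(h,k)$.
Moreover
\begin{equation}\label{eq:a}
b_ja_j\,w_{h,k}=c_j\mu k_j\,w_{h,k},\qquad
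a^kw_{h,k}=\Big(\prod_jk_j!\,(c_j\mu)^{k_j}\Big)u_h .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{pf}
(i) Expanding $b^kS^h$ gives $b^kC^h$ together with words that have fewer
factors $C$. Moving a $b_j$ past a $C$ also produces only extra words with
fewer factors $C$. Thus $w_{h,k}-C^hb^kv$ is a combination of vectors
$C^{h'}b^{k'}v$ of the same level with $h'<h$. When the labels are ordered by
$h$, the transition matrix is triangular with ones on the diagonal.

(ii) From $a_ju_h=0$ and $[a_i,b_j]=\delta_{ij}c_jM$ we get
$a_jw_{h,k}=c_j\mu k_j\,w_{h,k-\epsilon_j}$, read as zero if $k_j=0$. Both
formulas in (\ref{eq:a}) follow. As $c_j\mu\neq0$, the eigenvalues of the
$b_ja_j$ determine $k$. The eigenvalue of $D$ gives the level, and then $h$.
\end{pf}

\subsection{Singular vectors}

A \emph{singular vector} is a nonzero vector of positive level that is
annihilated by $\g^+$.

\begin{thm}\label{thm:sing}
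Let $\mu\neq0$. The module $\VM$ has a singular vector if and only if
$\lambda=q-1$ for an integer $q\geq1$. In that case its singular vectors are
the nonzero multiples of $u_q$.
\end{thm}

\begin{pf}
A singular vector is annihilated by every $b_ja_j$, so by
Lemma~\ref{lem:basis} it is a multiple of some $u_q$ with $q\geq1$. By
Lemma~\ref{lem:ladder}, $u_q$ is singular exactly when $\lambda=q-1$.
\end{pf}

\subsection{Classification of the irreducible modules}

When $\lambda=q-1$ with $q\geq1$ an integer, set $\IM=U(\g^-)u_q$. Since $u_q$
is singular, the PBW theorem shows that $\IM$ is a submodule. It is nonzero,
and it is proper because it lies in levels at least $2q$.

\begin{thm}\label{thm:class}
Let $\mu\neq0$. Up to isomorphism, the only irreducible highest weight
$\g_\ell$-module of highest weight $(\delta,\mu)$ is
\begin{itemize}
\item $\VM/\IM$, if $\delta=q-1-\frac12(\ell+\frac12)^2$ for an integer
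$q\geq1$;
\item $\VM$, if there is no such $q$.
\end{itemize}
In the first case $\IM$ is the only nonzero proper submodule of $\VM$. The
irreducible module is infinite dimensional in both cases.
\end{thm}

\begin{pf}
Let $N$ be a nonzero submodule of $\VM$. It is stable under $D$ and the
$b_ja_j$, whose joint eigenspaces are the lines $\mathbb{C}w_{h,k}$ by
Lemma~\ref{lem:basis}. Hence $N$ is spanned by the $w_{h,k}$ that it contains.
By (\ref{eq:a}), $w_{h,k}\in N$ implies $u_h\in N$. Let $r$ be least with
$u_r\in N$. Since $w_{h,k}=b^kS^{h-r}u_r$ for $h\geq r$, we conclude that
\[
N=\mathrm{span}\{w_{h,k}\mid h\geq r\}=U(\g^-)u_r .
\]
If $r=0$ then $N=\VM$. If $r\geq1$, then $Hu_r\in N$ and $u_{r-1}\notin N$, so
(\ref{eq:H}) forces $\lambda=r-1$. We are then in the first case, with $q=r$
and $N=\IM$.

This determines all submodules. An irreducible module of highest weight
$(\delta,\mu)$ is a quotient of $\VM$ by a maximal proper submodule, so it is
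the module listed. The infinitely many vectors $w_{0,k}$ remain linearly
independent in it.
\end{pf}

\section{Kac determinant}
\label{sec:kac}

We recall the Shapovalov form \cite{Shap}, allowing any
$\delta,\mu\in\mathbb{C}$. Let $\omega$ be the involutive anti-automorphism of
$U=U(\g_\ell)$ that fixes $D$ and $M$, exchanges $C$ with $H$, and exchanges
$a_j$ with $b_j$. For $A,B\in U$, let $(Av,Bv)$ be the coefficient of $v$ in
$\omega(A)Bv$. Equivalently, project $\omega(A)B$ to the first summand of
\[
U=U(\g^0)\oplus(\g^-U+U\g^+)
\]
and put $D=\delta$, $M=\mu$. Now $\omega$ fixes the first summand pointwise and
preserves the second, so this number is symmetric in $A$ and $B$. It depends
on $B$ only through $Bv$, and therefore on $A$ only through $Av$. We obtain a
symmetric bilinear form with
\[
(v,v)=1,\qquad (Ax,y)=(x,\omega(A)y).
\]
The \emph{Kac determinant} $\mathcal{D}^\ell_m$ is the determinant of its Gram
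matrix in the PBW basis of $\VM_m$. By construction it is a polynomial in
$\delta$ and $\mu$. For real $\delta$ and $\mu$, the sesquilinear form used in
\cite{AIK} has the same Gram matrix.

\subsection{Diagonalisation of the form}

\begin{lemma}\label{lem:norm}
For $\mu\neq0$ the vectors $w_{h,k}$ are pairwise orthogonal, and
\[
(w_{h,k},w_{h,k})=h!\,\prod_{i=0}^{h-1}(i-\lambda)\,
\prod_{j=0}^{n-1}k_j!\,(c_j\mu)^{k_j}.
\]
\end{lemma}

\begin{pf}
The elements $D$ and $b_ja_j$ are fixed by $\omega$, so they act as symmetric
operators. Orthogonality thus follows from Lemma~\ref{lem:basis}(ii). By
(\ref{eq:a}),
\[
(w_{h,k},w_{h,k})=(u_h,a^kw_{h,k})
=(u_h,u_h)\prod_jk_j!\,(c_j\mu)^{k_j}.
\]
Finally, $\omega(S)-H$ is a multiple of $a_0^2$, which annihilates $u_h$. So
for $h\geq1$,
\[
(u_h,u_h)=(u_{h-1},Hu_h)=h(h-1-\lambda)\,(u_{h-1},u_{h-1}),
\]
and the formula follows by induction on $h$.
\end{pf}

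\subsection{The determinant formula}

Let $d^\ell_m=|\Lambda_m|=\dim\VM_m$ and
$e^\ell_m=\sum_{(h,k)\in\Lambda_m}|k|$. Taking the value and the $t$-derivative
at $t=1$ of
\[
\sum_{m\geq0}\ \sum_{(h,k)\in\Lambda_m}t^{|k|}x^m
=\frac1{1-x^2}\prod_{j=0}^{n-1}\frac1{1-tx^{2j+1}}
\]
shows that these are the numbers so denoted in \cite{AIK}:
\[
\sum_md^\ell_mx^m=F(x):=\frac1{1-x^2}\prod_{j=0}^{n-1}\frac1{1-x^{2j+1}},
\qquad
\sum_me^\ell_mx^m=F(x)\sum_{j=0}^{n-1}\frac{x^{2j+1}}{1-x^{2j+1}} .
\]

\begin{thm}\label{thm:kac}
For all $\delta,\mu\in\mathbb{C}$ and $m\geq0$,
\[
\mathcal{D}^\ell_m=K^\ell_m\,\mu^{e^\ell_m}
\prod_{i=0}^{\lfloor m/2\rfloor-1}
\Big(2\delta-2i+\big(\ell+\tfrac12\big)^2\Big)^{d^\ell_{m-2(i+1)}},
\]
where the nonzero constant is
\[
K^\ell_m=\prod_{(h,k)\in\Lambda_m}
\Big[\big(-\tfrac12\big)^h\,h!\prod_{j=0}^{n-1}k_j!\,c_j^{k_j}\Big].
\]
\end{thm}

\begin{pf}
Both sides are polynomials in $\delta$ and $\mu$, so we may assume $\mu\neq0$.
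By Lemma~\ref{lem:basis}(i), $\mathcal{D}^\ell_m$ is the product of the norms
in Lemma~\ref{lem:norm} over $(h,k)\in\Lambda_m$. The total power of $\mu$ is
$e^\ell_m$. The factor $i-\lambda=-\frac12(2\delta-2i+n^2)$ occurs once for
each label with $h>i$. The map $(h,k)\mapsto(h-i-1,k)$ is a bijection from
these labels onto $\Lambda_{m-2(i+1)}$, so there are $d^\ell_{m-2(i+1)}$ of
them. The numerical factors multiply to $K^\ell_m$.
\end{pf}

For example, in the basis $Cv$, $b_0^2v$ of level $2$, the relations
(\ref{eq:rel}) give directly
\[
\mathcal{D}^\ell_2=\det\begin{pmatrix}
-\delta & -nc_0\mu\\ -nc_0\mu & 2c_0^2\mu^2\end{pmatrix}
=-c_0^2\mu^2(2\delta+n^2),
\]
in agreement with the theorem. For $\ell=\frac12$ and $p=\lfloor m/2\rfloor$,
the set $\Lambda_m$ consists of the pairs $(h,m-2h)$ with $0\leq h\leq p$, and
\[
\mathcal{D}^{1/2}_m=K^{1/2}_m\,\mu^{(m-p)(p+1)}
\prod_{i=0}^{p-1}(2\delta-2i+1)^{p-i}.
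\]
This is the formula conjectured in \cite{DDM}, in the conventions of
\cite{AIK}.

\section{Concluding remarks}

Theorems~\ref{thm:class} and~\ref{thm:kac} contain the two main results of
\cite{AIK}, namely Theorems~5 and~13 there, and Theorem~\ref{thm:sing}
contains its description of the singular vectors. The argument also lists all
submodules, applies to complex weights, and evaluates the constant that
\cite{AIK} leaves undetermined.

It is worth noting why so little calculation is required. To decouple $C$ from
the Heisenberg subalgebra completely, as the oscillator construction of
\cite{LMZ} does, one must correct it by $b_0^2$ and by all the products
$b_{j+1}a_j$, and make similar corrections to $H$ and $D$. The products
$b_{j+1}a_j$ vanish on the common kernel of the $a_j$, which is the only place
where we need to know the action of $S$ and $H$. One correction term is thus
enough for every $\ell$, and we never have to construct a second copy of
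$sl(2)$ or check its relations.

\end{document}
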